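\documentclass{amsart}

\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\def\G{\mathrm{G}}
\def\K{\mathrm{K}}
\def\1{\mathbf{1}}
\def\V{\mathcal{L}(\mathrm{G})}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\demA}{\noindent {\bf Proof of Theorem A. }}
\newcommand{\demB}{\noindent {\bf Proof of Theorem B. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

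\begin{document}

\title[The H\"ormander-Mikhlin theorem for simple Lie groups]{A short proof of the H\"ormander-Mikhlin theorem for simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the H\"ormander-Mikhlin theorem of Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate for the von Neumann algebras of simple Lie groups, and of its local form for unimodular Lie groups. No theorem on singular multipliers is assumed. The singularity of the symbol is handled by a stopping time on one dyadic grid and one Taylor expansion. The rest of the symbol belongs, up to a constant, to the Fourier algebra. The argument also shows that a slower decay at infinity suffices, for all $1<p<\infty$ at once.
\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{\bf Introduction}

The theorem of H\"ormander and Mikhlin \cite{Ho,Mi} bounds a Fourier multiplier on $\R^n$ by the derivatives of its symbol up to order
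$$s = [\tfrac n2]+1.$$
For $1<p<\infty$, it states that
\begin{equation} \tag{HM}
\big\| T_m : L_p(\R^n) \to L_p(\R^n) \big\| \, \lesssim \, \frac{p^2}{p-1} \sum_{|\gamma| \le s} \big\| |\xi|^{|\gamma|} \partial^\gamma m(\xi) \big\|_\infty.
\end{equation}

When the frequencies lie in a nonabelian group $\G$, the multiplier $T_m: \lambda(g) \mapsto m(g)\lambda(g)$ acts on the noncommutative $L_p$ spaces of the group von Neumann algebra $\V$. Junge, Mei and Parcet \cite{JMP} extended (HM) to this setting by means of cocycles. Lafforgue and de la Salle \cite{LdlS} found that higher rank forces decay on multipliers. Parcet, Ricard and de la Salle \cite{PRS} then gave a criterion for $SL_N(\R)$ in terms of Lie derivatives. The optimal order $s$ was reached, in much greater generality, by Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate \cite{CGPT2}. The purpose of this note is to prove their two main theorems from standard facts alone.

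Let $\G$ be a unimodular Lie group of dimension $n$, and write $|E|$ for the Haar measure of $E \subset \G$. Fix a basis $\mathrm X_1, \ldots, \mathrm X_n$ of its Lie algebra $\mathfrak g$. For $\gamma = (j_1, \ldots, j_k)$ put $|\gamma|=k$ and
$$d^\gamma = \partial_{\mathrm X_{j_1}} \cdots \partial_{\mathrm X_{j_k}}, \qquad \partial_{\mathrm X} m(g) = \frac{d}{dt}\Big|_{t=0} m(g \exp t\mathrm X).$$
Let $L_\mathrm{R}(g) = \rho(g,e)$, where $\rho$ is a left-invariant Riemannian distance. Symbols are understood to be of class $C^s$ wherever the length under consideration does not vanish.

\begin{TheoA}[Local HM criterion]
Let $\Omega$ be a relatively compact neighborhood of $e$ in a unimodular Lie group $\G$ of dimension $n$. If $m$ is supported in $\Omega$ and $1<p<\infty$, then
$$\big\| T_m : L_p(\V) \to L_p(\V) \big\|_\cb \le C_\G \Big( \frac{p^2}{p-1} + |\overline\Omega|^{\frac12} \Big) \sum_{|\gamma| \le s} \big\| L_\mathrm{R}^{|\gamma|} d^\gamma m \big\|_\infty.$$
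\end{TheoA}

In \cite{CGPT2} this is reduced by local transference to the H\"ormander-Mikhlin-Schur theorem of \cite{CGPT1}, which carries the analytic difficulty. That theorem was first proved with operator-valued Calder\'on-Zygmund theory and noncommutative BMO interpolation. Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Ricard \cite{GPPR} derived it more simply from Riesz-Schur transforms, which rest on the triangular truncation and the noncommutative Khintchine inequalities. Mei \cite{Mei} gave a direct proof of the BMO estimate in dimension one. The work closest to ours is that of Tian \cite{Ti}, who proved the weak type $(1,1)$ endpoint. Tian applies Cuculescu's projections to block diagonal algebras and counts ranks, which gives an estimate for symbols adapted to a tree. General symbols are then reached through adjacent dyadic grids, a smooth localization and tensor polynomial interpolation.

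We keep the reduction to Schur multipliers, and we use Cuculescu's projections and rank counting as in \cite{Ti}. The simplification comes from one observation: the piece selected at a cube $Q$ is uniformly bounded on \emph{every} cube of the same size. The neighbors of $Q$ therefore contribute a Hilbert-Schmidt term. On the other cubes, one Taylor expansion leaves a term of small rank and a trace class remainder. Thus a single grid suffices, and the symbol need not be localized or approximated by tree models.

We turn to the global result. Simple Lie groups are taken to be connected, noncompact and with finite center. This is the setting in which the $\Ad$-balls have a finite positive growth exponent $\mathrm d_\G$. By Maucourant's theorem \cite{Mau}, their volume is $R^{\mathrm d_\G}$ up to a logarithmic factor, so that
\begin{equation} \tag{V} \label{Eq-Vol}
\big| \{ g \in \G : \|\Ad_g\| \le R \} \big| \le C_\varepsilon R^{\mathrm d_\G + \varepsilon} \qquad (R \ge 1, \ \varepsilon>0).
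\end{equation}
For $\tau>0$ define
$$L_\tau(g) = \begin{cases} \|\Ad_g - \Ad_e\| & \text{if } \|\Ad_g - \Ad_e\| \le 1, \\ \|\Ad_g - \Ad_e\|^\tau & \text{otherwise.} \end{cases}$$
Up to constants, the length $L_\G$ of \cite{CGPT2} is $L_{\tau_\G}$, where $\tau_\G = \mathrm d_\G / [\frac{n+1}{2}]$.

\begin{TheoB}[HM for simple Lie groups]
Let $\G$ be a simple Lie group of dimension $n \ge 2/\tau_\G$ and let $\tau = \tau_\G$. For every symbol $m$ and every $1<p<\infty$,
$$\big\| T_m : L_p(\V) \to L_p(\V) \big\|_\cb \le C_{\G,\tau} \, \frac{p^2}{p-1} \sum_{|\gamma| \le s} \big\| L_\tau^{|\gamma|} d^\gamma m \big\|_\infty.$$
More generally, this holds for any simple $\G$ and any $\tau$ with $s\tau > \max\{1, \mathrm d_\G/2\}$.
\end{TheoB}

The first assertion is \cite[Theorem B]{CGPT2}. It is proved there by cutting $m$ along a cocompact lattice, applying Theorem A to each piece, and summing the pieces with an $\ell_p$ estimate obtained by interpolation. We do not cut $m$ at infinity. After subtracting a constant, its tail has $s$ derivatives in $L_2(\G)$ and is therefore a coefficient of a unitary representation. Two comments are in order:
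\begin{itemize}
\item[i)] No result of \cite{CGPT1,CGPT2,PRS} is assumed. Besides \eqref{Eq-Vol}, we use basic properties of noncommutative $L_p$ spaces (Plancherel, H\"older, duality and complex interpolation, see \cite{PX}), the Sobolev embedding on a cube, Fell's absorption principle and the Cartan decomposition.

\vskip5pt

\item[ii)] Square integrability requires only half the decay exponent used in \cite{CGPT2}. This accounts for the second assertion of Theorem B, see Remark \ref{Rem-Decay}.
\end{itemize}

Section \ref{Sect-Schur} proves local transference and the estimate for Schur multipliers. Theorem A is deduced in Section \ref{Sect-Local} and Theorem B in Section \ref{Sect-Simple}. Constants implicit in $\lesssim$ never depend on $p$, on the symbol or on the size of matrix coefficients.

\section{\bf Transference and Schur multipliers} \label{Sect-Schur}

Let $U$ be a measure space and let $S_p$ be the Schatten class over $L_2(U;\C^N)$. Bounded functions on $U$ are identified with multiplication operators. For $M \in L_\infty(U \times U)$, the Schur multiplier $S_M$ multiplies the kernel of a Hilbert-Schmidt operator by $M$, so $\|S_M A\|_2 \le \|M\|_\infty \|A\|_2$. The cb-norm of $S_M$ is the supremum over $N$ of its norms on $S_p$. Likewise, the cb-norm of $T_m$ is the supremum of its norms on $L_p(\M)$ for $\M = M_N \otimes \V$, see \cite[Lemma 1.7]{P}. We fix $N$ from now on.

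\subsection{Local transference}

An element $f \in \M \cap L_2(\M)$ acts on $L_2(\G;\C^N)$ with kernel $\widehat f(gh^{-1})$, where $\widehat f \in L_2(\G;M_N)$. The map $T_m$ multiplies $\widehat f$ by $m$, and the inner product of $L_2(\M)$ is
$$\langle f, f' \rangle = \int_\G \tr \big( \widehat f(g) \widehat{f'}(g)^* \big) \, dg.$$
Local transference is due to \cite{PRS} for even $p$ and to Parcet, de la Salle and Tablate \cite{PST} for all $p$. The proof below is the compression argument of \cite{CS,NR,PST}, in the case we need.

\begin{lemma}[Local transference] \label{Lem-Transf}
Let $V \subset U \subset \G$ have finite positive measure, and let $m$ be bounded with $\mathrm{supp}(m) V \subset U$. Put $M(g,h) = m(gh^{-1})$ on $U \times U$. Then, for $1<p<\infty$,
$$\|T_m\|_{\cb(L_p)} \le \big( |U|/|V| \big)^{\frac12} \|S_M\|_{\cb(S_p)}.$$
\end{lemma}

\dem Set $\Lambda f = \1_U f \1_V$. Computing with kernels, $\|\1_U f\|_{S_2} = |U|^{1/2} \|f\|_2$ and $\|f \1_V\|_{S_2} = |V|^{1/2} \|f\|_2$. Factorizing $f = f_1f_2$ with $\|f\|_1 = \|f_1\|_2 \|f_2\|_2$ gives $\|\Lambda f\|_{S_1} \le (|U||V|)^{1/2} \|f\|_1$. Since $\Lambda$ is contractive for the operator norm, interpolation yields
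$$\|\Lambda f\|_{S_p} \le (|U||V|)^{\frac1{2p}} \|f\|_p.$$
For $h \in V$, the function $g \mapsto m(gh^{-1})$ vanishes off $U$. Hence, for $f,f' \in \M \cap L_1(\M)$,
$$\tr \big( S_M(\Lambda f) (\Lambda f')^* \big) = \int_V \int_U m(gh^{-1}) \tr \big( \widehat f(gh^{-1}) \widehat{f'}(gh^{-1})^* \big) \, dg \, dh = |V| \langle T_m f, f' \rangle.$$
By H\"older's inequality, the left side is at most $(|U||V|)^{1/2} \|S_M\|_{\cb(S_p)} \|f\|_p \|f'\|_{p'}$ in modulus. The lemma follows by duality. \fin

\subsection{Singular Schur multipliers}

Let $I = [-\frac12,\frac12)^n$ and let $\D_j$ be its partition into dyadic cubes of side $2^{-j}$, $j \ge 0$. In this subsection, operators act on $L_2(I;\C^N)$. The next lemma is Cuculescu's construction \cite{Cu} for block diagonal algebras, as in \cite{Ti}. Its last estimate, obtained by writing $A = A^{1/2}A^{1/2}$, is in the spirit of the Calder\'on-Zygmund decomposition of Cadilhac, Conde-Alonso and Parcet \cite{CCP}.

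\begin{lemma} \label{Lem-CZ}
Let $A \in S_1$ be positive and let $t>0$. There are finitely many mutually orthogonal projections $P_Q \le \1_Q$, indexed by dyadic cubes, and a decomposition
$$A = A_0 + X + X^*, \qquad X = \sum\nolimits_Q X_Q, \qquad X_Q = X_Q P_Q,$$
such that, with $r_Q = \rank P_Q$,
\begin{itemize}
\item[i)] $\|A_0\|_2^2 \le t \|A\|_1$ and $\sum_Q r_Q \le \|A\|_1/t$;
\item[ii)] $\|\1_R X_Q\|_2 \le 2^n t \sqrt{r_Q}$ for every dyadic cube $R$ of the same size as $Q$.
\end{itemize}
\end{lemma}

\dem The finite measure $E \mapsto \tr(\1_E A)$ is absolutely continuous. So there is $J$ with $\|\1_Q A \1_Q\| \le \tr(\1_Q A) \le t$ for all $Q \in \D_J$. Put $q_J = 1$ and, for $j = J-1, \ldots, 0$,
$$P_Q = \1_{(t,\infty)} \big( \1_Q q_{j+1} A q_{j+1} \1_Q \big) \quad (Q \in \D_j), \qquad q_j = q_{j+1} - \sum_{Q \in \D_j} P_Q.$$
Inductively, $q_{j+1}$ is a projection commuting with $\1_R$ for all $R \in \D_{j+1}$, hence for all $R \in \D_j$, and $P_Q \le q_{j+1} \1_Q$ for $Q \in \D_j$. In particular, the $P_Q$ are mutually orthogonal. Since $t r_Q \le \tr(AP_Q)$, we get $\sum_Q r_Q \le \|A\|_1/t$.

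Passing from $q_{j+1}$ to $q_j$ removes the spectrum above $t$ in each block, so
\begin{equation} \label{Eq-Stop}
\|A^{\frac12} q_j \1_R A^{\frac12}\| = \|\1_R q_j A q_j \1_R\| \le t \qquad (R \in \D_j, \ 0 \le j \le J).
\end{equation}
Taking $j=0$, the operator $A_0 = q_0 A q_0$ satisfies $0 \le A_0 \le t$, which gives i). Set
$$X_Q = \tfrac12 (q_j + q_{j+1}) A P_Q \qquad (Q \in \D_j, \ j<J).$$
Then $\sum_{Q \in \D_j} (X_Q + X_Q^*) = q_{j+1} A q_{j+1} - q_j A q_j$, and these differences add up to $A - A_0$. Finally, let $Q,R \in \D_j$. Summing \eqref{Eq-Stop} over the children of $R$ gives $\|A^{1/2} q_{j+1} \1_R\|^2 \le 2^n t$, and likewise for $Q$. As $q_j \le q_{j+1}$ and $P_Q \le q_{j+1}\1_Q$,
$$\|\1_R X_Q\| \le \|\1_R q_{j+1} A^{\frac12}\| \, \|A^{\frac12} q_{j+1} \1_Q\| \le 2^n t.$$
This implies ii), because $X_Q$ has rank at most $r_Q$. \fin

We also need a classical separation of variables, familiar from the work of Birman and Solomyak \cite{BS}. Fix an orthonormal basis $(\varphi_k)$ of the Sobolev space $H^s(I)$. Since $s>n/2$, evaluation at $z \in I$ is bounded on $H^s(I)$, uniformly in $z$. Its squared norm is $\sum_k |\varphi_k(z)|^2$. Thus, whenever $F(x,\cdot) \in H^s(I)$,
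\begin{equation} \label{Eq-Sep}
F(x,z) = \sum_k a_k(x) \varphi_k(z), \quad \sum_k |a_k(x)|^2 = \|F(x,\cdot)\|_{H^s}^2, \quad \sum_k |\varphi_k(z)|^2 \lesssim 1.
\end{equation}

Let $\nu(t,A)$ be the number of singular values of $A$ exceeding $t$. Recall that
\begin{equation} \label{Eq-Count}
\begin{gathered}
\nu(t+t',A+B) \le \nu(t,A) + \nu(t',B), \\
\nu(t,A) \le \min \big\{ \rank A, \ t^{-1}\|A\|_1, \ t^{-2}\|A\|_2^2 \big\}.
\end{gathered}
\end{equation}
We now give a new proof of the weak type estimate of \cite{Ti} and the $S_p$ estimate of \cite{CGPT1}.

\begin{theorem}[HMS multipliers] \label{Thm-HMS}
Let $M: I \times I \to \C$ be $C^s$ off the diagonal, with
$$|\partial_x^\alpha M(x,y)| + |\partial_y^\alpha M(x,y)| \le |x-y|^{-|\alpha|} \qquad (|\alpha| \le s).$$
Then, for $A \in S_1$, $t>0$ and $1<p<\infty$,
$$\nu(t,S_M A) \lesssim \frac{\|A\|_1}{t} \qquad \text{and} \qquad \|S_M\|_{\cb(S_p)} \lesssim \frac{p^2}{p-1}.$$
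\end{theorem}

\dem For the first estimate we may assume $A \ge 0$, by splitting $A$ into four positive parts. Apply Lemma \ref{Lem-CZ}. We have $\nu(t,S_M A_0) \le t^{-2}\|A_0\|_2^2 \le \|A\|_1/t$. Moreover $S_M(X^*) = (S_{M'}X)^*$, where $M'(x,y) = \overline{M(y,x)}$ satisfies the same hypothesis as $M$. By \eqref{Eq-Count}, it therefore suffices to show that
\begin{equation} \label{Eq-Goal}
\nu(3t,S_M X) \lesssim \sum\nolimits_Q r_Q.
\end{equation}

\noindent \textbf{1) Taylor expansion.} Fix $Q$, with center $c$ and side $\ell$, and let $3Q$ be its concentric triple. Every $x \in I \setminus 3Q$ lies in a cube $Q + \ell v$ with $v \in \Z^n$ and $|v|_\infty \ge 2$. Then $|x-y| \gtrsim \ell |v|$ for $y \in Q$, so the derivatives of order $s$ of $z \mapsto M(x,c+\ell z)$ are $O(|v|^{-s})$ on $I$. If we subtract the Taylor polynomial of degree $s-1$ at $0$, all derivatives of order at most $s$ become $O(|v|^{-s})$. Applying \eqref{Eq-Sep} to this remainder, we obtain
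$$M(x,c+\ell z) = \sum_{|\alpha|<s} b_\alpha(x) z^\alpha + \sum_k a_k(x) \varphi_k(z), \qquad \sum_k |a_k(x)|^2 \lesssim |v|^{-2s},$$
with bounded $b_\alpha$. Extend $b_\alpha$ and $a_k$ by zero on $3Q$. Regard $z^\alpha$ and $\varphi_k$ as functions of $y = c+\ell z \in Q$, extended by zero off $Q$. Since $X_Q = X_Q \1_Q$,
$$S_M X_Q = S_M(\1_{3Q} X_Q) + \underbrace{\sum_{|\alpha|<s} b_\alpha X_Q z^\alpha}_{B_Q} + \underbrace{\sum_k a_k X_Q \varphi_k}_{C_Q}.$$

\noindent \textbf{2) The three terms.} The $P_Q$ are mutually orthogonal, so the operators $\1_{3Q} X_Q = \1_{3Q} X_Q P_Q$ are orthogonal in $S_2$. By Lemma \ref{Lem-CZ} ii),
$$\Big\| \sum_Q S_M(\1_{3Q} X_Q) \Big\|_2^2 \le \sum_Q \|\1_{3Q} X_Q\|_2^2 \lesssim t^2 \sum_Q r_Q.$$
Next, each summand of $B_Q$ has rank at most $r_Q$, so $\rank B_Q \lesssim r_Q$. Finally, by H\"older's inequality, Lemma \ref{Lem-CZ} ii) and the fact that $2s>n$,
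\begin{align*}
\|C_Q\|_1 & \le \Big( \sum_k \|a_k X_Q\|_2^2 \Big)^{\frac12} \Big( \sum_k \|P_Q \varphi_k\|_2^2 \Big)^{\frac12} \\
& \lesssim \Big( \sum_{v \ne 0} |v|^{-2s} \|\1_{Q+\ell v} X_Q\|_2^2 \Big)^{\frac12} \sqrt{r_Q} \ \lesssim \ t \, r_Q.
\end{align*}
Summing over $Q$ and using the three bounds in \eqref{Eq-Count} proves \eqref{Eq-Goal}.

\noindent \textbf{3) Interpolation.} This is Marcinkiewicz's argument. Let $1<p \le \frac32$ and let $A \in S_p$ have singular values $\sigma_i$. Splitting its singular value decomposition at height $t$ gives
$$\nu(2t,S_M A) \lesssim t^{-1} \sum_{\sigma_i>t} \sigma_i + t^{-2} \sum_{\sigma_i \le t} \sigma_i^2.$$
Integrating against $t^{p-1}dt$, we get $\|S_M A\|_p^p \lesssim (p-1)^{-1} \|A\|_p^p$. The range $p \ge 3$ follows by duality, since the adjoint of $S_M$ is $S_{\overline M}$. The remaining exponents follow by complex interpolation. \fin

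\section{\bf The local criterion} \label{Sect-Local}

Fix a diffeomorphism $\kappa$ from a neighborhood of $\overline I$ onto an open subset of $\G$, with $\kappa(0)=e$, and put $U = \kappa(I)$. Let $\Psi$ be any smooth map from a Euclidean open set into $\G$. The left-invariant fields form a global frame, so every first derivative of $u \circ \Psi$ is a combination of the functions $(\partial_{\mathrm X_j}u) \circ \Psi$, with smooth coefficients independent of $u$. Iterating, we have on compact sets
\begin{equation} \label{Eq-Chain}
|\partial^\alpha (u \circ \Psi)| \le C_\Psi \sum_{|\gamma| \le |\alpha|} |d^\gamma u| \circ \Psi \qquad (|\alpha| \le s),
\end{equation}
wherever $u$ is of class $C^s$.

The nonsingular part of the symbol is handled by a form of Bernstein's theorem on absolutely convergent Fourier transforms. Results of this type are known on Lie groups, see Gaudry, Meda and Pini \cite{GMP}. The one we need follows directly from \eqref{Eq-Sep}.

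\begin{lemma} \label{Lem-Bernstein}
For $u \in C^s(\G)$ and $1 \le p \le \infty$,
$$\|T_u\|_{\cb(L_p)} \lesssim \sum_{|\gamma| \le s} \|d^\gamma u\|_{L_2(\G)}.$$
\end{lemma}

\dem Assume that the sum is at most $1$. Expand $u(g\kappa(z)) = \sum_k a_k(g) \varphi_k(z)$ as in \eqref{Eq-Sep}. By \eqref{Eq-Chain} for the function $u(g \, \cdot)$, left-invariance of $d^\gamma$ and unimodularity,
$$\sum_k \|a_k\|_{L_2(\G)}^2 \lesssim \sum_{|\gamma| \le s} \int_I \int_\G |d^\gamma u(g\kappa(z))|^2 \, dg \, dz \le 1.$$
Define $b_k(h^{-1}) = \varphi_k(\kappa^{-1}(h))$ for $h \in U$, and $b_k = 0$ off $U^{-1}$. Then $\sum_k \|b_k\|_2^2 \lesssim 1$, and $u(g) = \sum_k a_k(gh^{-1}) b_k(h^{-1})$ for every $h \in U$. Averaging over $h \in U$,
$$u(g) = \frac1{|U|} \sum_k \big\langle \lambda(g) b_k, \overline{a_k} \big\rangle = \langle \pi(g)\xi,\eta \rangle,$$
where $\pi = \lambda \oplus \lambda \oplus \cdots$ and $\|\xi\| \|\eta\| \lesssim 1$.

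The rest is standard \cite{DCH}. By Fell's absorption principle, $\lambda(g) \mapsto \lambda(g) \otimes \pi(g)$ extends to a normal $*$-homomorphism on $\V$. Applying the functional $\langle \, \cdot \, \xi,\eta \rangle$ to the second factor gives $T_u$, so its cb-norm on $\V$ is at most $\|\xi\| \|\eta\|$. The same holds for $\overline u$, which is a coefficient of $\overline\pi$. Duality gives the case $p=1$, and interpolation gives the others. \fin

\demA Fix a neighborhood $V$ of $e$ with $V^2 \subset U$, and a smooth function $\chi$ supported in $V$ and equal to $1$ near $e$. We claim that every $m$ of class $C^s$ on $V \setminus \{e\}$ satisfies
\begin{equation} \label{Eq-Local}
\|T_{\chi m}\|_{\cb(L_p)} \lesssim \frac{p^2}{p-1} \sum_{|\gamma| \le s} \big\| L_\mathrm{R}^{|\gamma|} d^\gamma m \big\|_{L_\infty(V)}.
\end{equation}
Normalize the sum to be $1$. Put $\Psi(x,y) = \kappa(x)\kappa(y)^{-1}$ and $M = (\chi m) \circ \Psi$ on $I \times I$. The smooth embedding $x \mapsto \kappa(x)^{-1}$ is bi-Lipschitz on $\overline I$, so
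$$L_\mathrm{R}(\Psi(x,y)) = \rho \big( \kappa(y)^{-1}, \kappa(x)^{-1} \big) \approx |x-y|.$$
By \eqref{Eq-Chain} and the Leibniz rule,
$$|\partial^\alpha M(x,y)| \lesssim \sum_{k=0}^{|\alpha|} |x-y|^{-k} \lesssim |x-y|^{-|\alpha|} \qquad (|\alpha| \le s).$$
Hence Theorem \ref{Thm-HMS} applies to a fixed multiple of $M$. If $w$ is the density of the Haar measure in the chart $\kappa$, the unitary $\xi \mapsto w^{1/2} (\xi \circ \kappa)$ from $L_2(U)$ onto $L_2(I)$ identifies $S_M$ with the Schur multiplier of symbol $(\chi m)(gh^{-1})$ on $U \times U$. Lemma \ref{Lem-Transf} now gives \eqref{Eq-Local}.

Let $m$ be as in Theorem A, with the sum in the statement equal to $1$. The length $L_\mathrm{R}$ is bounded below on the support of $1-\chi$. Thus the derivatives of $(1-\chi)m$ of order at most $s$ are $O(1)$, and they vanish off $\overline\Omega$. Lemma \ref{Lem-Bernstein} gives $\|T_{(1-\chi)m}\|_{\cb(L_p)} \lesssim |\overline\Omega|^{1/2}$. Adding \eqref{Eq-Local} completes the proof. \fin

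\section{\bf Simple Lie groups} \label{Sect-Simple}

Let $\G$ be simple, with Cartan decomposition $\mathfrak g = \mathfrak k \oplus \mathfrak p$. We equip $\mathfrak g$ with the associated inner product, since another choice only changes constants. The following facts are standard \cite[Chapter VI]{Kn}. We have $\dim \mathfrak p \ge 2$ and $\G = \K \exp \mathfrak p$, where $\K$ is compact and connected and acts orthogonally on $\mathfrak g$. For $\mathrm X \in \mathfrak p$, the map $\ad_{\mathrm X}$ is self-adjoint, with spectrum symmetric about $0$. Set $\Sigma = \{ \mathrm X \in \mathfrak p : \|\ad_{\mathrm X}\| = 1 \}$. Then every element of $\G$ has the form
$$g = k \exp(r\mathrm X), \qquad (k,\mathrm X) \in \K \times \Sigma, \quad r \ge 0, \quad \|\Ad_g\| = e^r.$$
In particular, $E = \{ g : \|\Ad_g\| > 2 \}$ has compact complement. The next lemma is essentially \cite[Lemma 3.1]{CGPT2}. Its proof is a shorter version of the one given there.

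\begin{lemma} \label{Lem-Decay}
Let $a>1$ and let $u \in C^1(E)$ satisfy $|\partial_{\mathrm X_j} u(g)| \le \|\Ad_g\|^{-a}$ for all $j$. Then there is $c \in \C$ such that $|u(g)-c| \lesssim \|\Ad_g\|^{-a}$ on $E$.
\end{lemma}

\dem For $r>\log 2$, put $u_r(k,\mathrm X) = u(k \exp r\mathrm X)$ on $\K \times \Sigma$. Since $|\partial_r u_r| \lesssim e^{-ar}$, there is a limit function $u_\infty$ with $|u_r - u_\infty| \lesssim e^{-ar}$. It remains to see that $u_\infty$ is constant. As $\K$ is connected and $\dim \mathfrak p \ge 2$, any two points of $\K \times \Sigma$ are joined by a Lipschitz path $(k_t,\mathrm Y_t)$. The curve $g_t = k_t \exp(r\mathrm Y_t)$ satisfies $\|\Ad_{g_t}\| = e^r$ and, for almost every $t$,
$$g_t^{-1} \dot g_t = e^{-r \, \ad_{\mathrm Y_t}} (k_t^{-1} \dot k_t) + \int_0^r e^{-v \, \ad_{\mathrm Y_t}} (\dot{\mathrm Y}_t) \, dv = O(e^r).$$
So the values of $u_r$ at the two points differ by $O(e^{(1-a)r})$, which tends to $0$. \fin

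\demB If $n \ge 2/\tau_\G$, then $s\tau_\G > n\tau_\G/2 \ge 1$. Also $s\tau_\G \ge \mathrm d_\G$, because $s \ge [\frac{n+1}2]$. It therefore suffices to prove the second assertion. Let
$$a = s\tau > \max\{1,\mathrm d_\G/2\},$$
and assume that $|d^\gamma m| \le L_\tau^{-|\gamma|}$ for $|\gamma| \le s$. We claim that, for some $|c| \le 1$,
\begin{equation} \label{Eq-Decay}
|d^\gamma (m-c)(g)| \lesssim \|\Ad_g\|^{-a} \qquad (g \in E, \ |\gamma| \le s).
\end{equation}
For $|\gamma|=s$ this is the hypothesis, since $L_\tau(g) \approx \|\Ad_g\|^\tau$ on $E$. We lower the order one step at a time by applying Lemma \ref{Lem-Decay} to $d^\gamma m$. For $|\gamma| \ge 1$ the constant given by the lemma is zero, because $|d^\gamma m| \le L_\tau^{-|\gamma|} \to 0$ at infinity. For $|\gamma|=0$ it is the required $c$.

The length $L_\tau$ is continuous, is invariant under the finite center $\mathrm Z$, and vanishes exactly on $\mathrm Z$. It is comparable to $L_\mathrm{R}$ near $e$, since $\ad$ is injective. Take $V$ in Section \ref{Sect-Local} so small that $L_\tau \approx L_\mathrm{R}$ on $V$ and the sets $zV$, $z \in \mathrm Z$, are disjoint. Write
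$$m = c + \sum_{z \in \mathrm Z} \chi(z^{-1} \cdot) \, (m-c) + u.$$
Translating a symbol $\phi$ preserves the cb-norm, as $T_{\phi(z^{-1}\cdot)} f = \lambda(z) T_\phi(\lambda(z)^* f)$. So \eqref{Eq-Local}, applied to $m(z \, \cdot)-c$, bounds each term of the sum by $Cp^2/(p-1)$.

The remainder $u$ vanishes on a fixed neighborhood of $\mathrm Z$ and equals $m-c$ outside a fixed compact set. By the hypothesis and \eqref{Eq-Decay}, $u \in C^s(\G)$ and $|d^\gamma u(g)| \lesssim \|\Ad_g\|^{-a}$ on all of $\G$ for $|\gamma| \le s$. Choose $0<\varepsilon<2a-\mathrm d_\G$. Then \eqref{Eq-Vol} gives
$$\|d^\gamma u\|_{L_2(\G)}^2 \lesssim \sum_{j \ge 0} 2^{-2aj} \, 2^{j(\mathrm d_\G+\varepsilon)} \lesssim 1.$$
By Lemma \ref{Lem-Bernstein}, $\|T_u\|_{\cb(L_p)} \lesssim 1$. This completes the proof. \fin

\begin{remark} \label{Rem-Decay}
It is asked in \cite[Remark 3.2]{CGPT2} whether the decay imposed by $L_\G$ is optimal. Caspers \cite{Cas} showed, by a Sobolev estimate for the Casimir operator, that $\K$-biinvariant symbols may decay more slowly, at rates depending on $p$. Theorem B shows that the exponent $\tau_\G$ can be lowered whenever $n \ge 2/\tau_\G$, for general symbols and independently of $p$. For $SL_N(\R)$ with $N \ge 3$ we have $\tau_\G = \frac12$ and $\mathrm d_\G \ge 2$, so every $\tau>\frac14$ is admissible. We do not claim that the new range is optimal.
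\end{remark}

\end{document}
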